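\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\WF}{\mathbf W_F}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ab}{|\cdot|}
\newcommand{\nm}{\|\cdot\|}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title[The Langlands correspondence for the principal series]{A short construction of the
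Langlands correspondence for the principal series of quasi-split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld has shown that a Whittaker datum for a quasi-split reductive group over a
non-archimedean local field determines a local Langlands correspondence for all irreducible
principal series representations. We give a shorter proof of this theorem, with all its
properties and in every characteristic.

The endomorphism algebra of Bernstein's progenerator acts faithfully on its Whittaker
coinvariants. There it is generated by functions and by one difference operator for each simple
reflection, whose coefficient is a ratio of two Artin L-factors. Near a given cuspidal support
these operators yield the graded Hecke algebra of a centralizer in the dual group. The
correspondence then follows from Lusztig's classification for connected complex groups.
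\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a non-archimedean local field with $q$ elements in its residue field, and let $G$ be
the group of $F$-points of a quasi-split connected reductive group. We fix a Borel subgroup
$B = TU$ and a nondegenerate character $\xi$ of $U$, and we put $W = N_G(T)/T$. Parabolic
induction $I_P^G$ and Jacquet restriction $r_P$ are normalized. The principal series
$\Irr(G,T)$ is the set of irreducible subquotients of the $I_B^G(\chi)$, where $\chi$ runs
through the smooth characters of $T$.

On the other side we have the dual group ${}^L G = G^\vee \rtimes \WF$, and we write
$Z^\vee = Z(G^\vee)^{\WF}$. An L-parameter $\phi : \WF \times SL_2(\C) \to {}^L G$ can be
replaced by its Weil--Deligne form \cite[\S 2]{GrRe}
\[
\lambda_\phi(\omega) = \phi \big( \omega, \mathrm{diag}(\|\omega\|^{1/2},\|\omega\|^{-1/2}) \big),
\qquad N_\phi = d\phi \left( \begin{smallmatrix} 0&1\\0&0 \end{smallmatrix} \right).
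\]
Here $N_\phi$ belongs to the vector space
\[
\mc V_\phi = \{ N \in \Lie G^\vee : \Ad(\lambda_\phi(\omega)) N = \|\omega\| N
\text{ for all } \omega \in \WF \} .
\]
The group $Z_{G^\vee}(\lambda_\phi)$ has finitely many orbits on $\mc V_\phi$, and $\phi$ is
called \emph{open} if $N_\phi$ lies in the dense one. An enhancement of $\phi$ is an irreducible
representation $\rho$ of
\[
R_\phi = \pi_0 (Z_{G^\vee}(\phi)/Z^\vee) = \pi_0 (Z_{G^\vee}(\lambda_\phi,N_\phi)/Z^\vee) .
\]
Put $H_\phi = Z_{G^\vee}(\phi(\WF))^\circ$. As in \cite[\S 4]{Sol1}, $\Phi_e(G,T)$ is the set of
$G^\vee$-conjugacy classes of pairs $(\phi,\rho)$ such that
\begin{enumerate}[(i)]
\item $\lambda_\phi$ is conjugate to a parameter with values in ${}^L T$;
\item the constituents of $\rho$, restricted to $\pi_0(Z_{H_\phi}(N_\phi))$, occur in the
homology of the variety of Borel subalgebras of $\Lie H_\phi$ that contain $N_\phi$.
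\end{enumerate}
The cuspidal support of such a pair is $\lambda_\phi$. We will prove the main theorem of \cite{Sol1}:

\begin{thmintro}\label{thm:A} \textup{[see Section \ref{sec:LLC}]} \\
The Whittaker datum $(U,\xi)$ determines a canonical bijection
\[
\Phi_e(G,T) \to \Irr(G,T) : (\phi,\rho) \mapsto \pi(\phi,\rho)
\]
such that:
\enuma{
\item $\pi(\phi,\rho)$ is $(U,\xi)$-generic if and only if $\phi$ is open and $\rho$ is trivial.
\item $\pi(\phi,\rho)$ is tempered if and only if $\phi$ is bounded. It is essentially
square-integrable if and only if $\phi$ is discrete.
\item The cuspidal support of $\pi(\phi,\rho)$ corresponds to $\lambda_\phi$ under the local
Langlands correspondence for $T$.
\item $\pi(z\phi,\rho) = \chi_z \otimes \pi(\phi,\rho)$, where $\chi_z$ is the character of $G$
attached to $z \in H^1(\WF,Z(G^\vee))$.
\item Let $P \supset B$ be a parabolic subgroup with Levi factor $M \supset T$, and give $M$ the
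Whittaker datum $(U \cap M,\xi)$. For a bounded $(\phi,\rho^M) \in \Phi_e(M,T)$,
\[
I_P^G \pi^M(\phi,\rho^M) \cong \bigoplus\nolimits_{\rho \,:\, (\phi,\rho) \in \Phi_e(G,T)}
\Hom_{R_\phi^M}(\rho^M,\rho) \otimes \pi(\phi,\rho) .
\]
If $\chi_z$ is a positive unramified character of $M$ in strictly positive position for $P$, then
$R_\phi^M = R_{z\phi}$ and $\pi(z\phi,\rho^M)$ is the Langlands quotient of
$I_P^G (\chi_z \otimes \pi^M(\phi,\rho^M))$.
}
Borel's desiderata \cite[\S 10.3]{Bor} hold. The L-parameter of a representation is uniquely
determined by \textup{(a)--(e)} and the correspondence for tori.
\end{thmintro}

This theorem has the following history.
\begin{itemize}
\item The Iwahori-spherical representations of split groups with connected centre were classified
by Kazhdan and Lusztig \cite{KaLu}.
\item With Roche's types \cite{Roc}, the other principal series blocks of split groups were treated
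in \cite{Ree} and \cite{ABPS}, under conditions on the residual characteristic.
\item Solleveld's proof \cite{Sol1} of the general case builds on two presentations of extended
affine Hecke algebras, one for $G$ \cite{Sol2} and one for L-parameters \cite{AMS3}. Their labels
are computed and matched case by case, which for unitary groups involves types and endoscopy. The
generators are normalized by a study of generic representations in rank one. Finally, genericity
is followed through Hermitian duals, two reduction theorems and the geometric theory of
\cite{AMS2}.
\item The later papers \cite{OpSo,HSX,LYZZ} extend or apply that approach, and they too pass
through affine Hecke algebras.
\end{itemize}

Our proof needs no presentation of an affine Hecke algebra, so there are no labels to compare, no
2-cocycles to trivialize and no generators to normalize. We use the general theory of
representations of $p$-adic groups and two specific results:
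\begin{itemize}
\item the local coefficient in semisimple rank one (Theorem \ref{thm:gamma});
\item Lusztig's description of the modules of the graded Hecke algebra of a connected complex
group, with equal parameters (Theorem \ref{thm:Lusztig}).
\end{itemize}
The original proof also rests on both of these.

We now outline the argument. Section \ref{sec:par} attaches to each unitary character $u$ of $T$
the centralizer $H_u \subset G^\vee$ of its parameter. In Section \ref{sec:End} we let the
endomorphisms of a progenerator $\Pi$ act on the Whittaker coinvariants of $\Pi$. These
coinvariants form a ring $\mc O$ of regular functions on a variety of characters of $T$.

\begin{thmintro} \textup{[see Theorem \ref{thm:End}]} \\
The algebra $\End_G(\Pi)$ acts faithfully on $\mc O$. It is generated by $\mc O$ and the operators
$c_s (s-1)$, where $s \in W$ is a simple reflection and $c_s$ is a ratio of two Artin L-factors.
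\end{thmintro}

The zeros and poles of $c_s$ on the positive twists of $u$ come precisely from the roots of $H_u$.
In Section \ref{sec:red} this observation produces the graded Hecke algebra $\HH_u$ of $H_u$.

\begin{thmintro} \textup{[see Theorem \ref{thm:equiv}]} \\
A summand of the Jacquet functor is an equivalence from the finite length representations whose
cuspidal supports have unitary part $u$ to the finite dimensional $\HH_u$-modules with real
weights. It takes Whittaker coinvariants to coinvariants for the stabilizer of $u$ in $W$.
\end{thmintro}

Section \ref{sec:mod} lists the irreducible $\HH_u$-modules, and Section \ref{sec:LLC} deduces
Theorem \ref{thm:A}.

Several ideas below are borrowed. Building $\End_G(\Pi)$ from intertwining operators with their
poles removed is Heiermann's method \cite{Hei}, continued in \cite{Sol2}. Normalization by
Whittaker functionals is due to Shahidi \cite{Sha}. The Whittaker module of a Hecke algebra was
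studied in \cite{ChSa,BBBF,BaSa,Sol1}, and Hecke algebras were realized by difference operators in
\cite{Lus4,GKV}. The link between $H_u$ and the reducibility of $I_B^G(u)$ goes back to Keys
\cite{Key}. The idempotent argument in Section \ref{sec:red} is modelled on \cite[\S 8]{Lus4}, and
the Clifford theory in Section \ref{sec:mod} on \cite{Ree,AMS2}. What we add is the use of the
Whittaker module to \emph{compute} $\End_G(\Pi)$, and the resulting direct passage from L-factors
to $\HH_u$.

By the uniqueness in Theorem \ref{thm:A}, our L-parameters are those of \cite{Sol1}. We do not
compare the enhancements. Neither do we reprove the isomorphism of affine Hecke algebras that
\cite{Sol1} obtains along the way, which is not part of Theorem \ref{thm:A}.

\section{Centralizers of principal series L-parameters}\label{sec:par}

Let $T^\vee \subset B^\vee$ be the $\WF$-stable Borel pair of $G^\vee$, so that
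$W = N_{G^\vee}({}^L T)/T^\vee$. Put
\[
A = (T^{\vee,\WF})^\circ, \qquad \mf a = \Lie A, \qquad \mf a_\R = X_*(A) \otimes \R .
\]
Then $W$ acts faithfully on $\mf a_\R$ as a reflection group. Its mirrors are the kernels of the
nonzero weights of $A$ in $\Lie G^\vee$. Let $C \subset \mf a_\R$ be the closed chamber on which
the weights in $\Lie B^\vee$ are nonnegative. We fix a $W$-invariant inner product $(\,,)$ on
$\mf a_\R$, and we let $\mf a'$ be the orthogonal complement of $\mf a_\R^W$.

Denote the local Langlands correspondence for $T$ by $\chi \mapsto \hat\chi$ \cite{Yu}. It is
functorial in $T$, hence $W$-equivariant. Since $X_*(A)$ is the group of $F$-rational characters
of $T$, every $\nu \in \mf a$ gives an unramified character $\ab^\nu$ of $T$. Its parameter is the
cocycle $\nm^\nu = \exp(\nu \log \nm)$, where a geometric Frobenius element $\mathrm{Fr}$ has norm
$q^{-1}$. Each smooth character of $T$ is uniquely a product $u \ab^\nu$ with $u$ unitary and
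$\nu \in \mf a_\R$.

For a unitary $u$ we pick a parameter $\hat u : \WF \to {}^L T$. It is bounded, so
\[
H_u = Z_{G^\vee}(\hat u (\WF))
\]
is reductive. Let $\Sigma_u$ be the set of nonzero weights of $A$ in $\Lie H_u$, and $\Sigma_u^+$
the subset of those that occur in $\Lie B^\vee$. These sets depend only on $u$, and
$w \Sigma_u = \Sigma_{wu}$. We call $w \in W$ \emph{$u$-positive} if
$w \Sigma_u^+ = \Sigma_{wu}^+$. Let $W_u$ be the stabilizer of $u$ in $W$ and let $\Gamma_u$ be its
subgroup of $u$-positive elements. Part (a) of the next lemma is well known, compare
\cite[\S 3]{LYZZ}.

\begin{lem}\label{lem:H}
\enuma{
\item $A$ is a maximal torus of $H_u^\circ$ and $Z_{H_u}(A) = A Z^\vee$. Thus $\Sigma_u$ is a
reduced root system with positive system $\Sigma_u^+$.
\item If $g \in G^\vee$ conjugates $\hat u$ to $\hat u'$, then $g \in H_{u'}^\circ \, n$, where $n$
represents a $u$-positive $w \in W$ with $wu = u'$.
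\item $W_u = W(\Sigma_u) \rtimes \Gamma_u$ and $H_u / H_u^\circ Z^\vee \cong \Gamma_u$.
}
\end{lem}
\begin{proof}
(a) The sum of the positive coroots of $G^\vee$ is a regular cocharacter with image in $A$. Hence
$Z_{G^\vee}(A) = T^\vee$ and $Z_{H_u}(A) = T^{\vee,\WF}$. As $\WF$ permutes a basis of the
character lattice of $T^\vee / Z(G^\vee)$, its fixed points in that torus form a connected group.
That group is therefore the image of $A$, and $T^{\vee,\WF} = A Z^\vee$.

(b) Modifying $g$ by $H_{u'}^\circ$, we arrange that it normalizes $A$ and sends $\Sigma_u^+$ to
$\Sigma_{u'}^+$. Then it normalizes $Z_{{}^L G}(A) = {}^L T$, so it represents an element of $W$.

(c) A representative of $w \in W_u$ sends $\hat u$ to a $T^\vee$-conjugate of $\hat u$, so another
representative lies in $H_u$. Thus $N_{H_u}(A) / A Z^\vee = W_u$, which implies both claims.
\end{proof}

Let $C_u \supset C$ be the closed dominant chamber for $\Sigma_u^+$. Every mirror of $\Sigma_u$ is
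a mirror of $W$, so
\begin{equation}\label{eq:chambers}
C_u = \bigcup\nolimits_{w \ u\text{-positive}} w^{-1} C .
\end{equation}
Moreover every coset $w W(\Sigma_u)$ contains a $u$-positive element.

A \emph{pair for $u$} is a $(\sigma,y) \in (\Lie H_u)^2$ such that $[\sigma,y] = y$ and $\sigma$ is
$H_u^\circ$-conjugate to an element of $\mf a_\R$. It defines an L-parameter $\phi$ with
\[
\lambda_\phi = \hat u \nm^\sigma, \qquad N_\phi = y .
\]
We can complete $y$ to an $\mf{sl}_2$-triple $(y,h,y^-)$ in $\Lie H_u$ that commutes with
$\sigma_0 := \sigma - h/2$. This triple gives $\phi |_{SL_2(\C)}$, while
$\phi |_{\WF} = \hat u \nm^{\sigma_0}$. Let $\Phi_u$ be the set of conjugacy classes of
L-parameters that arise in this way.

\begin{lem}\label{lem:pairs}
\enuma{
\item The $\Phi_u$, for $u$ up to the action of $W$, partition the set of L-parameters that
satisfy \textup{(i)}. The set $\Phi_u$ is in bijection with the set of $H_u$-orbits of pairs for
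$u$, and
\begin{gather*}
Z_{G^\vee}(\lambda_\phi) = Z_{H_u}(\sigma), \qquad H_\phi = Z_{H_u^\circ}(\sigma_0), \qquad
R_\phi = \pi_0 (Z_{H_u}(\sigma,y)/Z^\vee), \\
\mc V_\phi = \{ Y \in \Lie H_u : [\sigma,Y] = Y \} .
\end{gather*}
\item $\phi$ is bounded if and only if $\sigma_0 = 0$. If $\sigma_0$ is central, then $\phi$ is
open. In particular a bounded $\phi \in \Phi_u$ is determined by $\lambda_\phi$.
\item $\phi$ is discrete if and only if the coroots of $H_u^\circ$ span $\mf a'$ and no proper Levi
subalgebra of $\Lie H_u$ contains both $\sigma$ and $y$.
}
\end{lem}
\begin{proof}
(a) Let $\WF$ act on $G^\vee$ through a finite quotient, so that ${}^L G$ may be replaced by a
linear algebraic group. There $\hat u(\omega) \|\omega\|^\sigma$ is a product of commuting elliptic
and hyperbolic elements, and such a decomposition is unique. So $g$ conjugates $\hat u \nm^\sigma$
to $\hat u' \nm^{\sigma'}$ exactly when it conjugates $\hat u$ to $\hat u'$ and $\sigma$ to
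$\sigma'$. Likewise $\mc V_\phi$ consists of the vectors fixed by $\hat u(\WF)$ on which
$\mathrm{ad}(\sigma)$ is the identity. Now apply Lemma \ref{lem:H}.b.

(b) The first claim is clear from $\phi |_{\WF} = \hat u \nm^{\sigma_0}$. If $\sigma_0$ is central,
then $\Lie Z_{H_u}(\sigma)$ and $\mc V_\phi$ are the eigenspaces of $\mathrm{ad}(h)$ on $\Lie H_u$
for the eigenvalues $0$ and $2$. The map $\mathrm{ad}(y)$ sends the first onto the second, so the
orbit of $y$ is open.

(c) Discreteness means that every torus in $Z_{H_u}(\sigma,y)$ lies in $Z^\vee$
\cite[\S 3.6]{Bor}. Equivalently, $Z(H_u^\circ)^\circ \subset Z^\vee$ and every torus in
$Z_{H_u}(\sigma,y)$ is central in $H_u^\circ$. These are the two stated conditions.
\end{proof}

\section{Endomorphism algebras and Whittaker coinvariants}\label{sec:End}

Let $X$ be a $W$-stable finite union of connected components of the variety of smooth characters of
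$T$. Let $\mc O$ and $K$ be the rings of regular and of rational functions on $X$. The group $W$
acts generically freely on $X$, so the skew group ring $K \rtimes W$ acts faithfully on $K$.

We let $t \in T$ act on $\mc O$ and $K$ as multiplication by the function $\chi \mapsto \chi(t)$.
Then $\mc O$ is compactly induced from a finite sum of characters of the maximal compact subgroup
of $T$, so it is projective. With $\bar B = T \bar U$ the opposite Borel subgroup, we put
\[
\Pi = I_{\bar B}^G (\mc O), \qquad \Pi_K = I_{\bar B}^G (K), \qquad
\mc E = \End_G (\Pi) \supset \mc O .
\]
By Bernstein's theory \cite[\S VI.9--10]{Ren}, $\Pi$ is a progenerator of the category of smooth
$G$-representations with cuspidal supports in $X$. That category is equivalent to the category of
right $\mc E$-modules, via
\begin{equation}\label{eq:Morita}
\pi \mapsto \Hom_G (\Pi,\pi) = r_B (\pi), \qquad V \mapsto V \otimes_{\mc E} \Pi .
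\end{equation}
The equality is second adjointness, and $\mc O$ acts on $r_B(\pi)$ through the action of $T$.

A subscript $U,\xi$ denotes the exact functor of $(U,\xi)$-coinvariants. Let $P \supset B$ have
Levi factor $M \supset T$ and opposite $\bar P$. Rodier's theorem (\cite{Rod}, see also
\cite[Theorem 2.2]{BuHe}) gives an isomorphism
\begin{equation}\label{eq:Rodier}
(I_{\bar P}^G \tau)_{U,\xi} \cong \tau_{U \cap M,\xi} ,
\end{equation}
natural in the smooth $M$-representation $\tau$. On functions supported in $\bar P U$ it is
integration against $\xi^{-1}$ over the unipotent radical of $P$. In particular
\[
\Pi_{U,\xi} = \mc O \qquad \text{and} \qquad (\Pi_K)_{U,\xi} = K ,
\]
canonically up to a scalar. Thus $\mc E$ acts on $\mc O$. Since \eqref{eq:Rodier} is natural, the
map $I_{\bar P}^G : \mc E^M \to \mc E$, from the analogous algebra for $M$, is compatible with the
actions on $\mc O$.

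For $w \in W$ with representative $\dot w$, the standard intertwining operator
$J_w \in \End_G(\Pi_K)$ is the rational continuation of
\[
(J_w f)(g)(\chi) = \int_{\bar U \cap w U w^{-1}} f(\dot w^{-1} n g)(w^{-1}\chi) \, dn ,
\]
see \cite[\S IV.1]{Wal}. We have $J_w a = w(a) J_w$ for $a \in K$. If
$\ell(vw) = \ell(v) + \ell(w)$, then $J_v J_w \in \mc O^\times J_{vw}$.

Let $s \in W$ be a simple reflection and $M_s$ the corresponding Levi subgroup. By semilinearity
$J_s$ acts on $(\Pi_K)_{U,\xi} = K$ as $c_s \, s$, for some $c_s \in K$. Let
$\mf n_s \subset \Lie B^\vee$ be the sum of the weight spaces for the nonzero $A$-weights that
vanish on the mirror of $s$. We write $\mf n_{s,\chi}$ for the representation $\Ad \circ \hat\chi$
of $\WF$ on $\mf n_s$. Recall that $L(z,V) = \det (1 - q^{-z} \mathrm{Fr} \mid V^{\mathbf I_F})^{-1}$,
where $\mathbf I_F$ is the inertia group.

\begin{thm}\label{thm:gamma}
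\textup{\cite[\S 3]{KeSh}, \cite[Proposition 3.2]{Lom1}, \cite[\S 1.3]{Lom2}} \\
Up to a factor in $\mc O^\times$,
\[
c_s (\chi) = L(0,\mf n_{s,\chi}) \big/ L(1,\mf n_{s,\chi}^*) .
\]
\end{thm}

We indicate how this matches the cited statements. By \eqref{eq:Rodier} we may compute $c_s$ in
$M_s$. There left translation by $\dot s$ turns $J_s$ into the usual operator
$I_B^G(\chi) \to I_B^G(s\chi)$, so $c_s^{-1}$ is Shahidi's local coefficient. The references
evaluate it, for $SL_2$ and $SU_3$ and in every characteristic, as the Artin $\gamma$-factor of
$\mf n_{s,\chi}$ at $0$. The $\varepsilon$-factor and the choices of $\xi$, $\dot s$ and measures
only contribute units of $\mc O$.

\begin{thm}\label{thm:End}
The action on $\Pi_{U,\xi} = \mc O$ identifies $\mc E$ with the subalgebra of $K \rtimes W$
generated by $\mc O$ and the elements
\[
D_s = c_s \, (s-1), \qquad s \in W \text{ a simple reflection.}
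\]
This algebra is a finitely generated module over its central subalgebra $\mc O^W$.
\end{thm}
\begin{proof}
\emph{Step 1: leading coefficients.}
Fix $w \in W$, and remove from $G$ the cells $\bar B v^{-1} \bar B$ with $v \neq w$ and
$\ell(v) \leq \ell(w)$. What remains is open, and $\bar B w^{-1} \bar B$ is closed in it. Hence we
can find $f^w \in \Pi$, supported in this open set, such that
\begin{equation}\label{eq:test}
(J_w f^w)(1) = 1, \qquad (J_v f^w)(1) = 0 \quad \text{if } v \neq w, \ \ell(v) \leq \ell(w) .
\end{equation}
In particular the $J_w$ are linearly independent over $K$.

By Frobenius reciprocity $\Hom_G(\Pi,\Pi_K) = \Hom_T (r_{\bar B} \Pi, K)$. The geometric lemma
filters $r_{\bar B} \Pi$ by $|W|$ copies of $\mc O$. So this space has dimension at most $|W|$ over
each field factor of $K$, and the $J_w$ form a basis. By semilinearity $J_v J_w \in K J_{vw}$, and
$\mc E$ is a subalgebra of $\bigoplus_w K J_w$ in which $\mc O^W$ is central. If
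$e = \sum_v a_v J_v \in \mc E$ and $w$ has maximal length among the $v$ with $a_v \neq 0$, then
\eqref{eq:test} gives
\begin{equation}\label{eq:lead}
a_w = (e f^w)(1) \in \mc O .
\end{equation}

\emph{Step 2: generators.}
Suppose first that $G = M_s$. The functions supported on the open cell give a $T$-submodule of
$r_{\bar B}\Pi$, on which $f \mapsto (J_s f)(1)$ takes values in $\mc O$. The quotient is the
projective module $\mc O$. So this functional extends to a $T$-map $r_{\bar B}\Pi \to \mc O$, that
is, to an element $\tau_s \in \mc E$. Evaluation at $f^s$ shows that
\[
\tau_s = J_s + b_s \quad \text{with } b_s \in K .
\]
For general $G$, parabolic induction from $M_s$ provides an element of the same form.

For each $w$ choose a reduced expression $s_1 \cdots s_l$ and put
$\tau_w = \tau_{s_1} \cdots \tau_{s_l}$. Then
$\tau_w \in \mc O^\times J_w + \sum_{\ell(v) < l} K J_v$. By \eqref{eq:lead} and induction on the
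maximal length, $\mc E = \bigoplus_w \mc O \tau_w$.

\emph{Step 3: the action on $\mc O$.}
Each $c_s$ is invertible in $K$, so $J_w$ acts on $K$ as an element of $K^\times w$. Therefore the
action embeds $\bigoplus_w K J_w$ in $K \rtimes W$. The image $c_s s + b_s$ of $\tau_s$ preserves
$\mc O$. Applying it to $1$ we find that $c_s + b_s \in \mc O$. Hence
$D_s = \tau_s - (c_s + b_s)$ can replace $\tau_s$ as a generator.
\end{proof}

\section{From Jacquet modules to graded Hecke algebras}\label{sec:red}

The graded Hecke algebra $\HH_u^\circ$ of $H_u^\circ$ is the vector space
$\C[\mf a] \otimes \C[W(\Sigma_u)]$, in which both factors are subalgebras and
\[
t_\beta f - s_\beta(f) t_\beta = (f - s_\beta f)/\beta \qquad
f \in \C[\mf a], \ \beta \in \Sigma_u^+ \text{ simple.}
\]
Here $\C[\mf a]$ is the ring of polynomial functions on $\mf a$, and $t_\beta$ is the reflection
$s_\beta$ viewed in the second factor. We put
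\[
\HH_u = \HH_u^\circ \rtimes \Gamma_u = \C[\mf a] \otimes \C[W_u] .
\]
Weights of modules are taken with respect to $\C[\mf a]$, and they are called real if they lie in
$\mf a_\R$. The anti-involution that fixes $\C[\mf a]$ and inverts the elements of $W_u$ lets us
identify left and right modules.

On the module $\HH_u \otimes_{\C[W_u]} \triv = \C[\mf a]$ the group $\Gamma_u$ acts naturally, and
\begin{equation}\label{eq:poly}
t_\beta - 1 \quad \text{acts as} \quad \frac{\beta - 1}{\beta} \, (s_\beta - 1) .
\end{equation}
This gives a homomorphism $\HH_u \to \C(\mf a) \rtimes W_u$. It sends the basis element for
$w \in W_u$ to a nonzero multiple of $w$ plus shorter terms, so it is injective.

A $u$-positive $w$ induces an isomorphism $\HH_u \to \HH_{wu}$. For a standard Levi subgroup $M$,
the group $W_M$ permutes the positive $A$-weights outside $\Lie M^\vee$. Hence
$\Gamma_u^M \subset \Gamma_u$ and $\HH_u^M \subset \HH_u$.

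The next lemma is the entire comparison between the two sides of the correspondence.

\begin{lem}\label{lem:c}
Consider $\nu \mapsto c_s (u \ab^\nu)$ near a point of $\mf a_\R$. If $s = s_\beta$ for some
$\beta \in \Sigma_u^+$, it is $(\beta - 1)/\beta$ times an invertible holomorphic function.
Otherwise it is itself invertible and holomorphic.
\end{lem}
\begin{proof}
Choose a basis of the $\hat u(\mathbf I_F)$-invariants in $\mf n_s$ that consists of joint
eigenvectors for $A$ and $\hat u(\mathrm{Fr})$. Let their weights be $\beta_i$ and their eigenvalues
$\zeta_i$. As $\hat u$ is bounded, $|\zeta_i| = 1$. By Theorem \ref{thm:gamma}, up to a unit,
\[
c_s (u \ab^\nu) = \prod\nolimits_i
\frac{1 - \zeta_i^{-1} q^{\beta_i(\nu) - 1}}{1 - \zeta_i \, q^{-\beta_i(\nu)}} .
\]
Near $\mf a_\R$ the $i$-th factor is invertible if $\zeta_i \neq 1$, and it is a unit times
$(\beta_i - 1)/\beta_i$ if $\zeta_i = 1$. The basis vectors with $\zeta_i = 1$ span
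$\mf n_s \cap \Lie H_u$. Since $\Sigma_u$ is reduced, this space is either zero or the root space
of a single $\beta \in \Sigma_u^+$. The latter happens exactly when $s = s_\beta$.
\end{proof}

Let $\Rep_u(G)$ be the category of finite length representations whose irreducible subquotients
have cuspidal supports of the form $u \ab^\nu$ with $\nu \in \mf a_\R$. For $\pi \in \Rep_u(G)$,
let $r_u(\pi)$ be the sum of the generalized eigenspaces of $r_B(\pi)$ for all the characters
$u \ab^\nu$ with $\nu \in \mf a_\R$.

\begin{thm}\label{thm:equiv}
The space $r_u(\pi)$ is canonically an $\HH_u$-module, in which the eigenspace for $u \ab^\nu$ has
weight $\nu$. The functor $r_u$ is an equivalence from $\Rep_u(G)$ to the category of finite
dimensional $\HH_u$-modules with real weights. Furthermore:
\enuma{
\item If $w$ is $u$-positive, then $r_{wu}(\pi)$ is obtained from $r_u(\pi)$ via
$w : \HH_u \to \HH_{wu}$.
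\item $\pi_{U,\xi}$ is isomorphic to the space of $W_u$-coinvariants of $r_u(\pi)$.
\item $r_u (I_{\bar P}^G \tau) \cong \HH_u \otimes_{\HH_u^M} r_u(\tau)$ for $P \supset B$ with
standard Levi factor $M$, and $\tau \in \Rep_u(M)$.
}
\end{thm}
\begin{proof}
Take $X$ containing $u$. The actions of $\mc O^W$ and of $\C[\mf a]^{W_u}$ decompose both
categories according to the $W_u$-orbits in $\mf a_\R$. So we may fix $\sigma \in \mf a_\R$ and
consider only the cuspidal support $\Lambda = W (u \ab^\sigma)$.

Let $\hat{\mc O} \subset \hat{\mc E}$ be obtained from $\mc O \subset \mc E$ by completing
$\mc O^W$ at $\Lambda$. By \eqref{eq:Morita}, the representations under consideration correspond to
the finite dimensional right $\hat{\mc E}$-modules. The ring $\hat{\mc O}$ is the product of the
completed local rings of $X$ at the points of $\Lambda$. Let $Q$ be its total ring of fractions.
Completion is flat, so by Theorem \ref{thm:End} $\hat{\mc E}$ is the subalgebra of $Q \rtimes W$
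generated by $\hat{\mc O}$ and the $D_s$.

For $u' \in Wu$ let $1_{u'} \in \hat{\mc O}$ be the idempotent of the points with unitary part
$u'$. The map $\nu \mapsto u \ab^\nu$ identifies $1_u \hat{\mc O}$ with the completion of
$\C[\mf a]$ along $W_u \sigma$. Via \eqref{eq:poly}, the corresponding completion $\hat\HH_u$ of
$\HH_u$ is a subalgebra of $1_u (Q \rtimes W) 1_u$. We claim that
\begin{equation}\label{eq:matrix}
\hat{\mc E} = \sum\nolimits_{w,w' \ u\text{-positive}} w \, \hat\HH_u \, w'^{-1} .
\end{equation}
By Lemma \ref{lem:c} there are two possibilities for a simple reflection $s$ and $u' \in Wu$.
\begin{itemize}
\item[(I)] $s \notin W(\Sigma_{u'})$. Then $s$ is $u'$-positive and $c_s$ is a unit at $u'$ and at
$su'$. So $D_s 1_{u'} \in \hat{\mc O}^\times s 1_{u'} + \hat{\mc O}$, and
$s 1_{u'} \in \hat{\mc E}$.
\item[(II)] $s = s_\beta$ with $\beta \in \Sigma_{u'}^+$. Then $\ker \beta$ is a wall of $C$ and
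hence of $C_{u'}$, so $\beta$ is simple. By \eqref{eq:poly},
$D_s 1_{u'} \in \hat{\mc O}^\times (t_\beta - 1) 1_{u'}$.
\end{itemize}

We first show that $w 1_{u'} \in \hat{\mc E}$ for every $u'$-positive $w$, by induction on
$\ell(w)$. Choose $s$ with $\ell(ws) < \ell(w)$. Then $w$ makes the weights of $\mf n_s$ negative,
so none of them lies in $\Sigma_{u'}$ and we are in case (I). Now $ws$ is $su'$-positive, and
$w 1_{u'} = (ws 1_{su'})(s 1_{u'}) \in \hat{\mc E}$. In particular $\hat{\mc E}$ contains
$\Gamma_u 1_u$, as well as $w 1_u$ and $1_u w^{-1}$ for all $u$-positive $w$.

Next let $\beta \in \Sigma_u^+$ be simple. By \eqref{eq:chambers} there is a $u$-positive $w$ such
that $\ker (w\beta)$ is a wall of $C$. By (II), $\hat{\mc E}$ contains $t_{w\beta} 1_{wu}$, so it
also contains $w^{-1} t_{w\beta} 1_{wu} w = t_\beta 1_u$. This proves the inclusion $\supset$ in
\eqref{eq:matrix}.

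For $u$-positive $w$ and $w'$, the element $1_u w'^{-1} w 1_u$ is zero or belongs to
$\Gamma_u 1_u$. Hence the right hand side of \eqref{eq:matrix} is a subalgebra. Every $u' \in Wu$
equals $wu$ for a $u$-positive $w$, so this subalgebra contains $\hat{\mc O}$. It also contains
each $D_s 1_{wu}$. Indeed, in case (I) $s 1_{wu} = (sw) 1_u w^{-1}$ with $sw$ $u$-positive, and in
case (II) $t_\beta 1_{wu} = w \, t_{w^{-1}\beta} 1_u \, w^{-1}$. This proves \eqref{eq:matrix}.

From \eqref{eq:matrix} we get
\[
1_u \hat{\mc E} 1_u = \hat\HH_u \qquad \text{and} \qquad \hat{\mc E} 1_u \hat{\mc E} = \hat{\mc E} .
\]
So $V \mapsto V 1_u$ is a Morita equivalence. For $V = r_B(\pi)$ we have $V 1_u = r_u(\pi)$, which
gives the first assertions. Right multiplication by $1_u w^{-1} \in \hat{\mc E}$ gives (a).

For any left $\hat{\mc E}$-module $N$, the Morita equivalence yields
\begin{equation}\label{eq:tensor}
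V \otimes_{\hat{\mc E}} N \cong V 1_u \otimes_{\hat\HH_u} 1_u N .
\end{equation}
By \eqref{eq:Morita}, $\pi_{U,\xi} = V \otimes_{\mc E} \mc O = V \otimes_{\hat{\mc E}} \hat{\mc O}$.
Since $1_u \hat{\mc O} = \hat\HH_u \otimes_{\C[W_u]} \triv$, \eqref{eq:tensor} gives (b).

Finally, $I_{\bar P}^G$ is exact, commutes with direct sums and takes the progenerator for $M$ to
$\Pi$. Hence it corresponds to $- \otimes_{\mc E^M} \mc E$. Now (c) follows from \eqref{eq:tensor}
for $M$, applied with $N = \hat{\mc E} 1_u$.
\end{proof}

\section{Irreducible modules of the graded Hecke algebras}\label{sec:mod}

In this section $u$ is fixed and we drop it from the notations $H_u$, $\HH_u$ and $\Gamma_u$.

The algebra $\HH^\circ$ is the one in \cite[1.7]{Lus3}, for the variety of Borel subgroups with
the trivial local system and with $\mathbf r = 1/2$. For a pair $(\sigma,y)$, let $\mc B_y$ be the
variety of Borel subalgebras of $\Lie H$ that contain $y$. Lusztig's standard module
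$S^\circ_{\sigma,y}$ is the specialization at $(\sigma,1/2)$ of the equivariant homology of
$\mc B_y$, see \cite{Lus1} and \cite[1.13]{Lus3}. It is a finite dimensional $\HH^\circ$-module. If
$\sigma \in \mf a$, its weights lie in $W(\Sigma_u)\sigma$. Adding a central element to $\sigma$
translates the action of $\C[\mf a]$ by that element.

The construction is functorial for isomorphisms of connected reductive groups, and inner
automorphisms act trivially on $\HH^\circ$. In particular $\pi_0(Z_{H^\circ}(\sigma,y))$ acts on
$S^\circ_{\sigma,y}$ by $\HH^\circ$-module automorphisms.

\begin{thm}[Lusztig]\label{thm:Lusztig} \
\enuma{
\item The irreducible representations $\rho^\circ$ of $\pi_0(Z_{H^\circ}(\sigma,y))$ that occur in
$S^\circ_{\sigma,y}$ are those that occur in $H_*(\mc B_y)$. The maximal semisimple quotient of
$S^\circ_{\sigma,y}$ is
\[
\bar S^\circ_{\sigma,y} = \bigoplus\nolimits_{\rho^\circ} \rho^\circ \otimes
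\mc L^\circ (\sigma,y,\rho^\circ) .
\]
The map $(\sigma,y,\rho^\circ) \mapsto \mc L^\circ(\sigma,y,\rho^\circ)$ is a bijection from the
$H^\circ$-orbits of such triples to the irreducible $\HH^\circ$-modules with real weights.
\item If the $Z_{H^\circ}(\sigma)$-orbit of $y$ is open in $\{ Y : [\sigma,Y] = Y \}$, then
$S^\circ_{\sigma,y} = \bar S^\circ_{\sigma,y}$.
\item Direct image along $\mc B_y \to \mathrm{point}$ is a nonzero $W(\Sigma_u)$-invariant
functional $\int : S^\circ_{\sigma,y} \to \C$.
\item Let $\nu$ run through the weights of $\mc L^\circ(\sigma,y,\rho^\circ)$. Then $(x,\nu) \geq 0$
for all $\nu$ and all $x \in C_u$ if and only if $\sigma_0 = 0$. Further, $(x,\nu) > 0$ for all
$\nu$ and all nonzero $x \in C_u$ in the span of the coroots if and only if no proper Levi
subalgebra of $\Lie H$ contains both $\sigma$ and $y$.
\item Let $D$ be the standard Levi factor of a standard parabolic subgroup of $H^\circ$, with
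nilradical $\mf n$. Suppose that $\sigma$ and the $\mf{sl}_2$-triple of $y$ lie in $\Lie D$, and
that $\mathrm{ad}(\sigma_0)$ has no positive eigenvalue on $\mf n$. Then the inclusion of the
variety $\mc B_y$ for $D$ in that for $H^\circ$ induces an isomorphism
$\HH^\circ \otimes_{\HH^D} S^D_{\sigma,y} \to S^\circ_{\sigma,y}$, where the superscript $D$ marks
the objects for $D$.
}
\end{thm}

Part (a) is \cite[1.14 and Theorem 1.15]{Lus3}, and (b) follows from the multiplicity formula in
\cite[10.4--10.8]{Lus2}. Part (c) holds because the Weyl group acts through the
Grothendieck--Springer sheaf \cite[1.8--1.10]{Lus3}, whose invariant summand is the constant sheaf.
Part (d) is \cite[Theorems 1.21 and 1.22]{Lus3}, after splitting off the centre. Part (e) is
\cite[Corollary 1.18]{Lus3}. Its hypothesis is that $\mathrm{ad}(\sigma)$ does not have the
eigenvalue $1$ on $\mf n / [y,\mf n]$. This is satisfied, because the eigenvalues of
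$\mathrm{ad}(h)$ and of $\mathrm{ad}(\sigma_0)$ on that space are all $\leq 0$.

We now pass from $H^\circ$ to $H$. Let $\gamma_g \in \Gamma$ be the image of $g \in H$, as in Lemma
\ref{lem:H}.c. By functoriality $g$ gives a bijection
$S^\circ_{\sigma,y} \to S^\circ_{g\sigma,gy}$, which is semilinear for the automorphism $\gamma_g$
of $\HH^\circ$. We put
\[
S_{\sigma,y} = \HH \otimes_{\HH^\circ} S^\circ_{\sigma,y}, \qquad
\bar S_{\sigma,y} = \HH \otimes_{\HH^\circ} \bar S^\circ_{\sigma,y} .
\]
Then $g$ acts by the $\HH$-module isomorphisms
\begin{equation}\label{eq:action}
S_{\sigma,y} \to S_{g\sigma,gy} : x \otimes v \mapsto x \gamma_g^{-1} \otimes g v ,
\end{equation}
and likewise on $\bar S_{\sigma,y}$. Let $\phi$ be the L-parameter of $(\sigma,y)$. The group
$Z^\vee$ acts trivially, so \eqref{eq:action} defines an action of $R_\phi$ on $S_{\sigma,y}$ and
on its quotient $\bar S_{\sigma,y}$. We define
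\[
\mc L(\sigma,y,\rho) = \Hom_{R_\phi} (\rho, \bar S_{\sigma,y}) .
\]

\begin{prop}\label{prop:mod}
\enuma{
\item $\mc L(\sigma,y,\rho) \neq 0$ if and only if $(\phi,\rho) \in \Phi_e(G,T)$. The map
$(\phi,\rho) \mapsto \mc L(\sigma,y,\rho)$ is a bijection from
$\{ (\phi,\rho) \in \Phi_e(G,T) : \phi \in \Phi_u \}$ to the set of irreducible $\HH$-modules with
real weights. As $\HH^\circ$-module, $\mc L(\sigma,y,\rho)$ is a sum of $\Gamma$-conjugates of
modules $\mc L^\circ(\sigma,y,\rho^\circ)$.
\item If $\phi$ is open, then $S_{\sigma,y} = \bar S_{\sigma,y}$ and $\mc L(\sigma,y,\triv)$ has
nonzero $W_u$-coinvariants.
}
\end{prop}
\begin{proof}
(a) We omit the subscripts $\sigma,y$. As $\HH^\circ$-module,
$\bar S = \bigoplus_{\gamma \in \Gamma} \gamma \otimes \bar S^\circ$ is semisimple. Since $\Gamma$
is finite, $\bar S$ is also semisimple over $\HH$. Moreover
\[
\End_\HH (\bar S) = \bigoplus\nolimits_{\gamma \in \Gamma}
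\Hom_{\HH^\circ} (\bar S^\circ, \gamma \otimes \bar S^\circ) .
\]
By Theorem \ref{thm:Lusztig}.a, the term for $\gamma$ vanishes unless $\gamma$ fixes the
$H^\circ$-orbit of $(\sigma,y)$. In that case $\gamma = \gamma_g^{-1}$ with $g \in Z_H(\sigma,y)$,
and the term equals $g \circ \End_{\HH^\circ}(\bar S^\circ)$. By the same theorem
$\End_{\HH^\circ}(\bar S^\circ)$ is spanned by the image of $Z_{H^\circ}(\sigma,y)$. Therefore
$\C[R_\phi] \to \End_\HH(\bar S)$ is surjective, and the nonzero $\mc L(\sigma,y,\rho)$ are
irreducible and pairwise inequivalent.

Their restrictions to $\HH^\circ$ are as stated, and they determine the $H$-orbit of $(\sigma,y)$.
Every irreducible $\HH$-module with real weights is a quotient of some
$\HH \otimes_{\HH^\circ} \mc L^\circ(\sigma,y,\rho^\circ)$, so it occurs in some $\bar S$.

It remains to see which $\rho$ occur. Let $R^\circ$ be the image of $Z_{H^\circ}(\sigma,y)$ in
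$R_\phi$. Then $R_\phi / R^\circ$ permutes the summands $\gamma \otimes \bar S^\circ$ freely, so as
$R_\phi$-representation $\bar S$ is a multiple of $\mathrm{ind}_{R^\circ}^{R_\phi} \bar S^\circ$.
Thus $\rho$ occurs if and only if the constituents of $\rho |_{R^\circ}$ occur in $S^\circ$.

After conjugating by $H^\circ$ we may assume that $\sigma_0 \in -C_u$. Then Theorem
\ref{thm:Lusztig}.e applies to $D = H_\phi = Z_{H^\circ}(\sigma_0)$. The groups
$Z_{H^\circ}(\sigma,y)$, $Z_D(\sigma,y)$ and $Z_D(y)$ have a common Levi factor, the centralizer of
the $\mf{sl}_2$-triple in $D$. So they have the same component group, and the same irreducible
representations of that group occur in $S^\circ$ and in $S^D$. By Theorem \ref{thm:Lusztig}.a for
$D$, they are the ones in condition (ii) of the introduction.

(b) The first claim follows from Theorem \ref{thm:Lusztig}.b. The functional
$\gamma \otimes v \mapsto \int v$ on $S_{\sigma,y}$ is nonzero and $W_u$-invariant, by Theorem
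\ref{thm:Lusztig}.c. It is also $R_\phi$-invariant, because direct images are functorial. So it is
nonzero on the $R_\phi$-invariants of $S_{\sigma,y}$, which form $\mc L(\sigma,y,\triv)$.
\end{proof}

\section{The correspondence and its properties}\label{sec:LLC}

\begin{thm}\label{thm:bij}
There is a unique bijection $\Phi_e(G,T) \to \Irr(G,T)$ such that, whenever $\phi$ comes from a
pair $(\sigma,y)$ for $u$, we have $\pi(\phi,\rho) \in \Rep_u(G)$ and
\[
r_u (\pi(\phi,\rho)) \cong \mc L(\sigma,y,\rho) .
\]
It depends only on the Whittaker datum.
\end{thm}
\begin{proof}
Both sets are partitioned by the $W$-orbits of unitary characters $u$. For a fixed $\hat u$,
Theorem \ref{thm:equiv} and Proposition \ref{prop:mod}.a give a bijection between the two parts.

Suppose that we use $\hat u' = g \hat u g^{-1}$ instead. By Lemma \ref{lem:H}.b and
\eqref{eq:action} we may assume that $g$ represents a $u$-positive $w$. By functoriality,
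$\mc L(g\sigma,gy,g\rho)$ is obtained from $\mc L(\sigma,y,\rho)$ via $w : \HH_u \to \HH_{wu}$. By
Theorem \ref{thm:equiv}.a, $r_{wu}(\pi)$ is obtained from $r_u(\pi)$ in the same way. So the
bijection is independent of $u$ and $\hat u$.

The only other choice was $T \subset B$, which is unique up to conjugation by $U$. The construction
is thus compatible with all isomorphisms of groups with Whittaker data, in particular with inner
automorphisms.
\end{proof}

We check the properties in Theorem \ref{thm:A} one by one. Throughout, $\pi = \pi(\phi,\rho)$ and
$\phi$ comes from a pair $(\sigma,y)$ for $u$, with $\sigma \in \mf a_\R$.

\begin{lem}
Parts \textup{(c)} and \textup{(d)} of Theorem \ref{thm:A} hold.
\end{lem}
\begin{proof}
The weights of $\mc L(\sigma,y,\rho)$ lie in $W_u \sigma$. So $\pi$ has cuspidal support
$u \ab^\sigma$, whose parameter is $\lambda_\phi$. This is (c).

For (d), write $\chi_z |_T = u_z \ab^{\nu_z}$. This character is $W$-invariant, so $\nu_z$ is
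central in $\Lie G^\vee$. We take $z \nm^{-\nu_z} \hat u$ as parameter for $u_z u$. Its centralizer
is again $H_u$, and $z\phi$ comes from the pair $(\sigma + \nu_z, y)$.

Multiplication by $\chi_z$ identifies $\chi_z \otimes \Pi$ with the progenerator for $\chi_z X$.
This respects \eqref{eq:Rodier}, because $\chi_z$ is trivial on $U$. So on the algebras from
Theorem \ref{thm:End} it induces translation by $\chi_z$. Consequently
$r_{u_z u}(\chi_z \otimes \pi)$ is $r_u(\pi)$ with the action of $\C[\mf a]$ translated by $\nu_z$.
The same translation turns $\mc L(\sigma,y,\rho)$ into $\mc L(\sigma + \nu_z,y,\rho)$.
\end{proof}

\begin{lem}
Part \textup{(a)} of Theorem \ref{thm:A} holds.
\end{lem}
\begin{proof}
Fix the cuspidal support $\chi$. There is exactly one open $\phi$ with $\lambda_\phi = \hat\chi$.
By Proposition \ref{prop:mod}.b and Theorem \ref{thm:equiv}.b, $\pi(\phi,\triv)$ is generic. Every
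irreducible representation with cuspidal support $\chi$ is a subquotient of $I_{\bar B}^G(\chi)$,
whose $(U,\xi)$-coinvariants have dimension one by \eqref{eq:Rodier}. By exactness no other such
representation is generic.
\end{proof}

\begin{lem}
Part \textup{(b)} of Theorem \ref{thm:A} holds.
\end{lem}
\begin{proof}
We use Casselman's criteria \cite[Propositions III.1.1 and III.2.2]{Wal}, which for the principal
series need only be tested on $r_B(\pi)$. Let $u' \ab^\nu$ run through the exponents of
$r_B(\pi)$. Then $\pi$ is tempered if and only if $(x,\nu) \geq 0$ for all $\nu$ and all
$x \in C$. It is essentially square-integrable if and only if $(x,\nu) > 0$ for all $\nu$ and all
nonzero $x \in C \cap \mf a'$.

By Theorem \ref{thm:equiv}.a, the exponents are the $w(u \ab^\nu)$ with $w$ $u$-positive and $\nu$
a weight of $\mc L(\sigma,y,\rho)$. In view of \eqref{eq:chambers}, the two criteria become the
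same conditions on the weights of $\mc L(\sigma,y,\rho)$, with $C_u$ in place of $C$. As $C_u$ is
$\Gamma_u$-stable, they may be tested on the modules $\mc L^\circ(\sigma,y,\rho^\circ)$.

By Theorem \ref{thm:Lusztig}.d the first criterion says that $\sigma_0 = 0$. The second fails if
the coroots of $H_u^\circ$ do not span $\mf a'$, for then $C_u \cap \mf a'$ contains a line. If they
do span $\mf a'$, it says that no proper Levi subalgebra contains $\sigma$ and $y$. Now apply Lemma
\ref{lem:pairs}.b,c.
\end{proof}

\begin{lem}
Part \textup{(e)} of Theorem \ref{thm:A} holds, and every element of $\Phi_e(G,T)$ has the form
$(z\phi,\rho^M)$ considered there.
\end{lem}
\begin{proof}
Let $(\phi,\rho^M) \in \Phi_e(M,T)$ come from a pair $(\sigma,y)$ in $\Lie (H_u \cap M^\vee)$.
Suppose that $\sigma_0$ is central in $\Lie M^\vee$ and belongs to $-C$. Theorem
\ref{thm:Lusztig}.e for $D = H_u^\circ \cap M^\vee$, followed by induction to $\HH_u$, gives
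\[
\HH_u \otimes_{\HH_u^M} S^M_{\sigma,y} \cong S_{\sigma,y} .
\]
This isomorphism comes from an inclusion of varieties, so it commutes with the action
\eqref{eq:action} of $Z_{H_u \cap M^\vee}(\sigma,y)$. The proof of Lemma \ref{lem:H}.a also shows
that $Z(M^\vee)^{\WF}$ is the product of $Z^\vee$ and a connected group. Hence there is a natural
map $R_\phi^M \to R_\phi$, and the isomorphism is $R^M_\phi$-equivariant.

By Lemma \ref{lem:pairs}.b, $\phi$ is open for $M$, so $S^M_{\sigma,y} = \bar S^M_{\sigma,y}$. With
Theorem \ref{thm:equiv}.c we obtain
\begin{equation}\label{eq:ind}
r_u \big( I_{\bar P}^G \pi^M(\phi,\rho^M) \big) \cong \Hom_{R_\phi^M} (\rho^M, S_{\sigma,y}) .
\end{equation}

If $\phi$ is bounded, then it is also open for $G$, and
$S_{\sigma,y} = \bigoplus_\rho \rho \otimes \mc L(\sigma,y,\rho)$. So \eqref{eq:ind} is the
required decomposition, for $\bar P$. It holds for $P$ as well, because the representations induced
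from $P$ and from $\bar P$ are unitary and have the same character.

Next suppose that $M^\vee = Z_{G^\vee}(\sigma_0)$, which means that $\ab^{\sigma_0}$ is in strictly
positive position for $\bar P$. Then $\phi = \nm^{\sigma_0} \phi_b$ with $\phi_b$ bounded. The
centralizers of $\phi$ and of $\phi(\WF)$ in $G^\vee$ lie in $M^\vee$. Hence
$R_\phi = R_\phi^M = R_{\phi_b}^M$, and condition (ii) is the same for $M$ and for $G$. By parts
(b) and (d),
\[
I_{\bar P}^G \pi^M(\phi,\rho^M) = I_{\bar P}^G \big( \ab^{\sigma_0} \otimes \pi^M(\phi_b,\rho^M) \big)
\]
is a standard representation. By \eqref{eq:ind} it has $\pi(\phi,\rho^M)$ as a quotient, so that is
its Langlands quotient. Every element of $\Phi_e(G,T)$ arises in this way, because we can conjugate
$\sigma_0$ and $h$ into $\mf a_\R$ and then use $W$ to move $\sigma_0$ into $-C$.

It remains to rephrase this with a standard parabolic subgroup. The product $w = w_0 w_0^M$ of the
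longest elements of $W$ and $W_M$ makes $\bar P$ standard, and it sends the simple roots of $M$ to
simple roots. The character $\xi$ comes from an $F$-pinning and an additive character of $F$. The
Tits representative of $w$ carries the pinning of $M$ to that of $wMw^{-1}$
\cite[Proposition 9.3.5]{Spr}, so it matches their Whittaker data. By Theorem \ref{thm:bij},
conjugation by this element gives the statement in Theorem \ref{thm:A}.e.
\end{proof}

We write $\phi_\pi$ for the L-parameter of $\pi \in \Irr(G,T)$.

\begin{lem}\label{lem:unique}
The parameter $\phi_\pi$ is determined by \textup{(b)--(e)} and the correspondence for tori.
\end{lem}
\begin{proof}
For tempered $\pi$, (c) prescribes $\lambda_{\phi_\pi}$ and (b) says that $\phi_\pi$ is bounded. By
Lemma \ref{lem:pairs}.b that determines $\phi_\pi$. The Langlands classification, with (d) and (e),
reduces the general case to this one.
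\end{proof}

Borel's desiderata \cite[\S 10.3]{Bor} concern twists, square-integrability, temperedness, central
characters and pullbacks. The first three are covered by (b) and (d). The last two are the subject
of our final lemma, which completes the proof of Theorem \ref{thm:A}.

\begin{lem}
Let $\pi \in \Irr(G,T)$.
\enuma{
\item The central character of $\pi$ is the character of $Z(G)$ attached to $\phi_\pi$ in
\cite[\S 10.1]{Bor}.
\item Let $\eta : G' \to G$ come from a homomorphism of connected reductive $F$-groups with central
kernel and commutative cokernel. Then $\pi \circ \eta$ is a finite direct sum of irreducible
principal series representations, all with L-parameter ${}^L \eta \circ \phi_\pi$.
}
\end{lem}
\begin{proof}
Let $\chi$ be the cuspidal support of $\pi$.

(a) Embed $G$ in a group $G_1$ with the same derived group, whose centre $Z_1$ is a torus. The
character attached to $\phi_\pi$ is defined by lifting $\phi_\pi$ to ${}^L G_1$, projecting to
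${}^L Z_1$ and restricting the resulting character of $Z_1$ to $Z(G)$. Extend $\chi$ to a character
$\chi_1$ of the maximal torus of $G_1$ that contains $T$. Then $(\hat\chi_1, N_{\phi_\pi})$ is a
lift of $\phi_\pi$. By functoriality for tori, its projection is the parameter of
$\chi_1 |_{Z_1}$. So we obtain $\chi |_{Z(G)}$, which is the central character of $I_B^G(\chi)$ and
hence of $\pi$.

(b) The map $\eta$ identifies the adjoint groups and the flag varieties. So $G'$ is quasi-split,
and $I_P^G(\tau) \circ \eta = I_{P'}^{G'}(\tau \circ \eta)$ with $P' = \eta^{-1}(P)$. Taking
$P = B$, we see that $\pi \circ \eta$ has finite length and that its constituents have cuspidal
support $\chi \circ \eta$. It is semisimple, because $G$ normalizes $\eta(G')$ and therefore
preserves the socle.

Suppose that $\pi$ is tempered. As $r_{B'}(\pi \circ \eta) = r_B(\pi) \circ \eta$, Casselman's
criterion shows that all the constituents are tempered. Their L-parameters and
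${}^L \eta \circ \phi_\pi$ are bounded and have the same $\lambda$, so they coincide by Lemma
\ref{lem:pairs}.b.

In general $\pi$ is the Langlands quotient of some $I_P^G (\chi_z \otimes \tau)$ with $\tau$
tempered. Then $\pi \circ \eta$ is a quotient of the direct sum of the standard representations
$I_{P'}^{G'} ((\chi_z \circ \eta) \otimes \tau')$, where $\tau'$ runs through the summands of
$\tau \circ \eta$. We conclude with the tempered case and Theorem \ref{thm:A}.e.
\end{proof}

\begin{thebibliography}{BBBF}

\bibitem[ABPS]{ABPS} A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld,
``The principal series of $p$-adic groups with disconnected centre'',
Proc. London Math. Soc. {\bf 114} (2017), 798--854.

\bibitem[AMS1]{AMS2} A.-M. Aubert, A. Moussaoui, M. Solleveld,
``Graded Hecke algebras for disconnected reductive groups'', arXiv:1607.02713.

\bibitem[AMS2]{AMS3} A.-M. Aubert, A. Moussaoui, M. Solleveld,
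``Affine Hecke algebras for Langlands parameters'', arXiv:1701.03593.

\bibitem[BaSa]{BaSa} P. Baki\'c, G. Savin,
``The Gelfand--Graev representation of $SO(2n+1)$ in terms of Hecke algebras'', arXiv:2011.02456.

\bibitem[Bor]{Bor} A. Borel, ``Automorphic L-functions'',
Proc. Sympos. Pure Math. {\bf 33.2} (1979), 27--61.

\bibitem[BBBF]{BBBF} B. Brubaker, V. Buciumas, D. Bump, S. Friedberg,
``Hecke modules from metaplectic ice'', arXiv:1704.00701.

\bibitem[BuHe]{BuHe} C.J. Bushnell, G. Henniart,
``Generalized Whittaker models and the Bernstein center'',
Amer. J. Math. {\bf 125} (2003), 513--547.

\bibitem[ChSa]{ChSa} K.Y. Chan, G. Savin,
``Iwahori component of the Gelfand--Graev representation'', Math. Z. {\bf 288} (2018), 125--133.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov, E. Vasserot,
``Residue construction of Hecke algebras'', Adv. Math. {\bf 128} (1997), 1--19.

\bibitem[GrRe]{GrRe} B.H. Gross, M. Reeder,
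``Arithmetic invariants of discrete Langlands parameters'', Duke Math. J. {\bf 154} (2010), 431--508.

\bibitem[Hei]{Hei} V. Heiermann,
``Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif
$p$-adique: le cas des groupes classiques'', Selecta Math. {\bf 17} (2011), 713--756.

\bibitem[HSX]{HSX} D. Helm, M. Solleveld, Y. Xu,
``A generic categorical local Langlands correspondence for quasi-split reductive groups'',
arXiv:2606.10149.

\bibitem[KaLu]{KaLu} D. Kazhdan, G. Lusztig,
``Proof of the Deligne--Langlands conjecture for Hecke algebras'',
Invent. Math. {\bf 87} (1987), 153--215.

\bibitem[Key]{Key} C.D. Keys,
``L-indistinguishability and R-groups for quasisplit groups: unitary groups in even dimension'',
Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 31--64.

\bibitem[KeSh]{KeSh} C.D. Keys, F. Shahidi,
``Artin L-functions and normalization of intertwining operators'',
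Ann. Sci. \'Ecole Norm. Sup. {\bf 21} (1988), 67--89.

\bibitem[LYZZ]{LYZZ} H. Li, X. Yang, J. Zhang, Y. Zhao,
``Enhanced Langlands parameters of regular principal series'', arXiv:2610.29471.

\bibitem[Lom1]{Lom1} L.A. Lomel\'i, ``On automorphic L-functions in positive characteristic'',
Ann. Inst. Fourier {\bf 66} (2016), 1733--1771.

\bibitem[Lom2]{Lom2} L.A. Lomel\'i, ``The Langlands--Shahidi method over function fields'',
arXiv:1507.03625.

\bibitem[Lus1]{Lus1} G. Lusztig, ``Cuspidal local systems and graded Hecke algebras I'',
Publ. Math. IH\'ES {\bf 67} (1988), 145--202.

\bibitem[Lus2]{Lus2} G. Lusztig, ``Cuspidal local systems and graded Hecke algebras II'',
CMS Conf. Proc. {\bf 16} (1995), 217--275.

\bibitem[Lus3]{Lus3} G. Lusztig, ``Cuspidal local systems and graded Hecke algebras III'',
Represent. Theory {\bf 6} (2002), 202--242.

\bibitem[Lus4]{Lus4} G. Lusztig, ``Affine Hecke algebras and their graded version'',
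J. Amer. Math. Soc. {\bf 2} (1989), 599--635.

\bibitem[OpSo]{OpSo} E. Opdam, M. Solleveld,
``Hermitian duals and generic representations for affine Hecke algebras'', arXiv:2309.04829.

\bibitem[Ree]{Ree} M. Reeder,
``Isogenies of Hecke algebras and a Langlands correspondence for ramified principal series
representations'', Represent. Theory {\bf 6} (2002), 101--126.

\bibitem[Ren]{Ren} D. Renard, \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques},
Cours Sp\'ecialis\'es {\bf 17}, Soc. Math. France, 2010.

\bibitem[Roc]{Roc} A. Roche,
``Types and Hecke algebras for principal series representations of split reductive $p$-adic
groups'', Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 361--413.

\bibitem[Rod]{Rod} F. Rodier,
``Whittaker models for admissible representations of reductive $p$-adic split groups'',
Proc. Sympos. Pure Math. {\bf 26} (1973), 425--430.

\bibitem[Sha]{Sha} F. Shahidi, ``On certain L-functions'', Amer. J. Math. {\bf 103} (1981), 297--355.

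\bibitem[Sol1]{Sol1} M. Solleveld,
``On principal series representations of quasi-split reductive $p$-adic groups'', arXiv:2304.06418.

\bibitem[Sol2]{Sol2} M. Solleveld,
``Endomorphism algebras and Hecke algebras for reductive $p$-adic groups'',
J. Algebra {\bf 606} (2022), 371--470.

\bibitem[Spr]{Spr} T.A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem[Wal]{Wal} J.-L. Waldspurger,
``La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)'',
J. Inst. Math. Jussieu {\bf 2} (2003), 235--333.

\bibitem[Yu]{Yu} J.-K. Yu, ``On the local Langlands correspondence for tori'',
Fields Inst. Monogr. {\bf 26} (2009), 177--183.

\end{thebibliography}

\end{document}
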